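\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Comment}

\newcommand{\eps}{\epsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\mA}{\mathcal{A}}

\title{On the Capacity of Channels with Asynchronously Sampled Cyclostationary
Gaussian Noise:\\ A Short Proof via Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A link limited by interference is commonly modeled as a channel with additive
cyclostationary Gaussian noise. If the sampling interval is incommensurate with
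the period of the noise statistics, the sampled noise is only almost
cyclostationary. For finite-memory noise, Dabora and Abakasanga expressed the
resulting capacity as the limit inferior of the capacities obtained with
commensurate sampling. They assumed a diagonally dominant noise correlation, a
sufficiently high transmit power, and a transmitter that may wait for the best
sampling phase. We give a short, elementary proof of their theorem. An explicit
linear map turns any code for one of the channels involved into a code for
another, with the same error probability and almost the same rate. This gives
achievability and the converse at once, without information-spectrum methods.
The proof also shows that the limit inferior is a limit, that the formula holds
at every power, that waiting gains nothing, and that diagonal dominance can be
relaxed to uniform positive definiteness.
\end{abstract}

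\section{Introduction}

We study reliable transmission when the dominant disturbance at the receiver is
another communications signal. The statistics of such a signal repeat with its
symbol period, so it is modeled in continuous time as a wide-sense
cyclostationary (WSCS) process. Sampling is called \emph{synchronous} if the
ratio between this period and the sampling interval is rational, and
\emph{asynchronous} otherwise. The correlation function of the samples is
periodic in the first case. In the second case it is, in general, only almost
periodic.

The synchronous case is classical. Grouping the samples of each period gives a
stationary vector channel, whose capacity was found by Brandenburg and Wyner
\cite{BW}. Shlezinger and Dabora \cite{SD15,SD16} used this reduction to obtain
a waterfilling formula for periodic channels. Asynchronous sampling was treated
for memoryless noise by Shlezinger, Abakasanga, Dabora and Eldar \cite{SADE},
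and for finite-memory noise by Dabora and Abakasanga \cite{DA}. The main result
of the latter work, \cite[Thm.~2]{DA}, gives conditions under which the
asynchronous capacity $C_\eps$ equals $\liminf_n C_n$, where $C_n$ are the
capacities of a sequence of synchronous approximations. Tan, Dabora and Poor
\cite{TDP24,TDP25} subsequently derived rate-distortion counterparts. These
works on asynchronous sampling all use information-spectrum methods, and we know
of no proof of \cite[Thm.~2]{DA} other than the original one.

The difficulty is that two sampling grids with slightly different spacings drift
apart. For a fixed approximation, the two noise covariance matrices are
therefore close only up to a limited blocklength, whereas capacity concerns
arbitrarily long blocks.

{\bf\slshape Main Contributions:} We prove \cite[Thm.~2]{DA}, in a stronger
form, by letting each channel simulate the other. The transmitter cuts a given
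codeword into long, slightly overlapping, tapered segments. Before each segment
it stays silent for a number of samples chosen to cancel the drift. The receiver
tapers the received segments again and adds them up in their original positions.
This restores the codeword exactly, and the covariance of the accompanying noise
is close, in operator norm and uniformly in the blocklength, to the one for
which the code was designed. The whole proof rests on this one matrix estimate,
Lemma~\ref{lem:embed}.

The ingredients have precedents. Comparing channels through pre- and
post-processing is Shannon's channel inclusion \cite{Shannon}; see \cite{Tep}
for additive noise and linear Gaussian channels. Guard intervals that reset the
sampling phase appear in the achievability scheme of \cite{DA}. Windows whose
squares sum to one are standard in overlap-add signal processing \cite{PB} and
in the IMS localization formula \cite[Sec.~3.1]{CFKS}. Avron, van Mouche and
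Simon \cite{AMS} used a slowly varying cutoff and a change of phase to compare
the spectra of quasi-periodic operators with nearby frequencies. Our
contribution is to combine these devices into one isometry that transfers codes
in both directions.

{\bf\slshape Organization:} Section~\ref{sec:pre} lists the notation and the
classical results we use, and Section~\ref{sec:model} defines the model.
Sections~\ref{sec:delay} and \ref{sec:nodelay} state the capacity with and
without transmission delay. Section~\ref{sec:disc} gives an example and compares
the two proofs, and Section~\ref{sec:conc} summarizes. The proof of the theorem
is in the Appendix.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notations}
Matrices are set in sans-serif, and their rows and columns are indexed from $0$.
The identity matrix is $\I$ and transposition is $(\cdot)^\top$. We write
$\|\cdot\|$ for the Euclidean norm and for the operator norm it induces, and
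$\mathsf{A}\preceq\mathsf{B}$ if $\mathsf{B}-\mathsf{A}$ is positive
semidefinite. The distance from $t\in\mR$ to the nearest integer multiple of $T$
is $|t|_T$, the length of an interval $\mathcal{J}$ is $|\mathcal{J}|$, and
$x^+\triangleq\max\{x,0\}$. Logarithms are to base $2$.

\subsection{Coding for Additive Gaussian Noise Channels}

\begin{definition}
A \emph{code} of length $N$ for a power constraint $P>0$ consists of a decoder
and a finite list of codewords $\mathbf{x}\in\mR^N$, each satisfying
\begin{equation}
\label{eq:power}
\|\mathbf{x}\|^2\le NP .
\end{equation}
Its rate is $1/N$ times the logarithm of the number of codewords. Its error
probability is averaged over equiprobable messages.
\end{definition}

We allow randomized decoders. This changes nothing, since the maximum-likelihood
decoder is deterministic and at least as good.

\begin{definition}
\emph{Gaussian codebooks achieve} the rate $R$ if there are zero-mean, possibly
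degenerate, Gaussian distributions on $\mR^N$, $N\ge1$, with the following
property. When $\lceil 2^{NR}\rceil$ codewords are drawn independently from the
$N$-th distribution, the expected error probability tends to $0$ as
$N\to\infty$. Sending a word that violates \eqref{eq:power} counts as an error.
\end{definition}

Such a rate is at most the capacity, since the violating words can be replaced
by zero. Apart from Fano's inequality, we use two results from information
theory.

\begin{fact}[Periodic noise {\cite{BW}, \cite[Thm.~1]{SD16}}]
\label{fact:periodic}
Let $W[i]$ be a real zero-mean Gaussian process with finite memory, whose
correlation function has period $q$. Suppose that, for some $\gamma'>0$, its
covariance matrices of all sizes are $\succeq\gamma'\I$. Put
$\mathbf{W}[r]\triangleq(W[rq],\dots,W[rq+q-1])^\top$, and let
$\mu_1(\theta),\dots,\mu_q(\theta)\ge\gamma'$ be the eigenvalues of
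$\sum_r\E\{\mathbf{W}[r]\mathbf{W}[0]^\top\}e^{-\mathrm{i}r\theta}$. The
capacity of the channel with additive noise $W[i]$, subject to
\eqref{eq:power}, is
\begin{equation}
\label{eq:wf}
\frac{1}{4\pi q}\sum_{i=1}^{q}\int_{-\pi}^{\pi}
\Big(\log\frac{\nu}{\mu_i(\theta)}\Big)^{+}{\rm d}\theta,
\quad\text{where $\nu$ solves}\quad
\frac{1}{2\pi q}\sum_{i=1}^{q}\int_{-\pi}^{\pi}
\big(\nu-\mu_i(\theta)\big)^{+}{\rm d}\theta=P .
\end{equation}
\end{fact}

\begin{fact}[Memoryless vector channel {\cite[Ch.~9]{CT}, \cite[Ch.~7]{Gal}}]
\label{fact:memoryless}
Let $\mathbf{W}\in\mR^N$ be zero-mean Gaussian with a positive definite
covariance matrix $\K$, and let
\begin{equation}
\label{eq:G}
G(\K)\triangleq\max_{\Q\succeq0,\;{\rm Tr}\,\Q\le NP}\;
\frac{1}{2N}\log\frac{\det(\Q+\K)}{\det\K}.
\end{equation}
If $\mathbf{X}$ is independent of $\mathbf{W}$ and $\E\|\mathbf{X}\|^2\le NP$,
then $I(\mathbf{X};\mathbf{X}+\mathbf{W})\le N\,G(\K)$, with equality for a
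suitable Gaussian $\mathbf{X}$. If the noise of a channel is a concatenation of
independent copies of $\mathbf{W}$, then Gaussian codebooks achieve every rate
below $G(\K)$.
\end{fact}

\section{Model and Problem Formulation}
\label{sec:model}

\subsection{Problem Formulation}
The model is that of \cite{DA}. Let $W_{\rm c}(t)$, $t\in\mR$, be a real
zero-mean Gaussian process. Its correlation function
$c(t,\lambda)\triangleq\E\{W_{\rm c}(t+\lambda)W_{\rm c}(t)\}$ is continuous on
$\mR^2$, has period $T>0$ in $t$, and vanishes for $|\lambda|\ge\lambda_m$,
where $\lambda_m>0$. Hence $c$ is uniformly continuous, and
$B\triangleq\sup|c|$ is finite.

Fix a positive integer $p$. For $a\in[0,1)$, define the sampling interval
$s_a\triangleq T/(p+a)$. For a sampling phase $\tau\in\mR$, which matters only
modulo $T$, the \emph{channel $(a,\tau)$} is
\begin{equation}
\label{eq:channel}
Y[i]=X[i]+W_{\rm c}(\tau+is_a),\qquad i=0,1,2,\dots
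\end{equation}
The input is independent of the noise and is subject to \eqref{eq:power}. Both
terminals know $c$, $a$ and $\tau$. The covariance matrix $\K^{(N)}_{a,\tau}$ of
the first $N$ noise samples has the entries
\begin{equation}
\label{eq:K}
\big(\K^{(N)}_{a,\tau}\big)_{u,v}=c\big(\tau+vs_a,\,(u-v)s_a\big).
\end{equation}
Since $s_a>T/(p+1)$, these entries vanish for
$|u-v|>m\triangleq\lceil(p+1)\lambda_m/T\rceil$, for all $a$ and $\tau$.

\subsection{The Sampling Phase and the Transmission Delay}
\label{sec:phase}
For $\xi\in(0,1)$, let $R_N(a,\tau;\xi)$ be the supremum of the rates of
length-$N$ codes whose error probability on the channel $(a,\tau)$ is at most
$\xi$. The capacities at a fixed phase, at the worst phase and at the best phase
are, respectively,
\begin{align*}
C(a,\tau)&\triangleq\lim_{\xi\downarrow0}\,\liminf_{N\to\infty}\,R_N(a,\tau;\xi),\\
C^-(a)&\triangleq\lim_{\xi\downarrow0}\,\liminf_{N\to\infty}\,\inf_\tau R_N(a,\tau;\xi),\\
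C^+(a)&\triangleq\lim_{\xi\downarrow0}\,\liminf_{N\to\infty}\,\sup_\tau R_N(a,\tau;\xi).
\end{align*}
In the last two the phase may depend on the blocklength. Clearly
$C^-(a)\le C(a,\tau)\le C^+(a)$.

From now on $\eps\in(0,1)$ is irrational. In the setting of \cite[Thm.~2]{DA},
the sampling interval is $s_\eps$, and the start of a codeword may be postponed
by at most $m+T$ time units, according to a rule known to the receiver. Every
phase can be reached by waiting less than $T$, and a bounded wait does not
affect the asymptotic rate. Conversely, every codeword starts at some phase. The
capacity in this setting is therefore
\[
C_\eps=C^+(\eps).
\]

\section{Capacity Characterization with a Bounded Transmission Delay}
\label{sec:delay}

Let $\eps_n\triangleq\lfloor n\eps\rfloor/n$, so that $\eps_n\to\eps$. The noise
correlation of the channel $(\eps_n,\tau)$ has period
$q=pn+\lfloor n\eps\rfloor$, because $qs_{\eps_n}=nT$. As in \cite{DA}, let
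$C_n(\tau)$ be the waterfilling expression \eqref{eq:wf} for this noise, and let
$C_n\triangleq\sup_{\tau\in[0,T]}C_n(\tau)$.

\begin{theorem}
\label{thm:main}
Let $\eps\in(0,1)$ be irrational. Suppose that, for some $\gamma>0$,
\begin{equation}
\label{eq:sdd}
c(t,0)-2m\sup_{|\lambda|>T/(p+1)}|c(t,\lambda)|\ge\gamma
\qquad\text{for all }t\in[0,T],
\end{equation}
or, more generally, that
\begin{equation}
\label{eq:pos}
\K^{(N)}_{\eps,0}\succeq\gamma\I\qquad\text{for all }N .
\end{equation}
Then the following statements hold for every $P>0$.
\begin{enumerate}
\item $C_\eps=\lim_{n\to\infty}C_n$. Moreover, $C_n(\tau)\to C_\eps$ uniformly
in $\tau$.
\item $C^-(\eps)=C(\eps,\tau)=C^+(\eps)$ for every $\tau$.
\item Gaussian codebooks achieve every rate below $C_\eps$ on every channel
$(\eps,\tau)$. Moreover, the maximal Gaussian mutual information rate
$G(\K^{(N)}_{\eps,\tau})$ tends to $C_\eps$ as $N\to\infty$, uniformly in
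$\tau$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{remark}[Relationship with the Theorem of Dabora and Abakasanga]
The hypotheses of \cite[Thm.~2]{DA} are \eqref{eq:sdd} and
\[
P>\max_{t\in[0,T]}\Big(c(t,0)+m\sup_{|\lambda|>T/(p+1)}|c(t,\lambda)|\Big).
\]
Its conclusions are the formula $C_\eps=\liminf_nC_n$ and the optimality of
Gaussian inputs. It is thus contained in parts 1 and 3 of
Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}[Convergence of the Synchronous Capacities]
The oscillations of $C_n(\tau)$ computed for $n\le130$ in \cite[Sec.~VI-A]{DA}
are interpreted there as a lack of convergence. Under the hypotheses of
Theorem~\ref{thm:main}, any such oscillations must die out. In fact,
\eqref{eq:sandwich} below shows that $C_n(\tau)/C_\eps\to1$ uniformly in both
$\tau$ and $P$.
\end{remark}

\section{Capacity Characterization without Transmission Delay}
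\label{sec:nodelay}

Suppose now that each codeword must start at the phase at which the previous one
ended, and that the codebook may depend on this phase.

\begin{corollary}
\label{cor:nodelay}
Under the hypotheses of Theorem~\ref{thm:main}, the capacity without
transmission delay is also $\lim_nC_n$, whether or not the rate may be adapted
to the phase.
\end{corollary}

\begin{IEEEproof}
At blocklength $N$ and error probability $\xi$, every rate below
$\inf_\tau R_N(\eps,\tau;\xi)$ is available at all phases, and no phase supports
a rate above $\sup_\tau R_N(\eps,\tau;\xi)$. Both capacities therefore lie
between $C^-(\eps)$ and $C^+(\eps)$, which equal $\lim_nC_n$.
\end{IEEEproof}

\begin{remark}[The Average over the Sampling Phase]
In \cite[Thm.~1]{DA}, the capacity with rate adaptation is expressed as the
average over $\tau$ of $\liminf_NG(\K^{(N)}_{\eps,\tau})$, assuming that the
maximizer in \eqref{eq:G} satisfies ${\rm Tr}\,\Q^2=o(N^2)$. Under
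\eqref{eq:pos}, part 3 of Theorem~\ref{thm:main} and
Corollary~\ref{cor:nodelay} show that the averaged function is constant and that
the trace assumption is unnecessary. We make no claim for noise that violates
\eqref{eq:pos}.
\end{remark}

\section{An Example and Discussion}
\label{sec:disc}

\subsection{Interference over a Weak Noise Floor}
Let $W_{\rm c}(t)=\sum_rA_rh(t-rT)+W_0(t)$, where the $A_r$ are independent
standard Gaussian symbols and $h$ is a continuous pulse of compact support. Let
$W_0$ be an independent stationary Gaussian process with correlation function
$\gamma\,(1-(p+1)|\lambda|/T)^+$. The samples of $W_0$ are independent with
variance $\gamma$, so \eqref{eq:pos} holds for every pulse and every $\gamma>0$.
In contrast, \eqref{eq:sdd} fails as soon as $|c(t,\lambda)|\ge c(t,0)/(2m)$ for
a single $t$ and a single $|\lambda|>T/(p+1)$.

\subsection{Comparison of the Two Proofs}
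The proof in \cite[Apps.~A, B]{DA} bounds the variance of the information
density through an indefinite Gaussian quadratic form. It then establishes the
convergence of inverse covariance matrices, of eigenvalues, and of the values of
log-determinant optimization problems. Finally, it relates finite blocks to $C_n$
through entropy estimates, equidistribution and high-power waterfilling, and
applies the general information-spectrum capacity formula.

None of these steps is needed here. Irrationality enters only through the
density of the multiples of $s_\eps$ modulo $T$. The operational capacities are
compared without any information measure. Fact~\ref{fact:periodic}, which
\cite{DA} also takes as given, serves only to evaluate the synchronous
capacities, and Fact~\ref{fact:memoryless} is used only for part 3.

The argument also avoids a step in the converse of \cite[App.~B-C]{DA}, where
the optimal mutual information rate of a synchronous channel at each fixed
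blocklength is bounded by its capacity. That inequality can fail. For
independent noise samples with unequal variances, a block of length one at the
best phase sees only the smallest variance.

\section{Conclusions}
\label{sec:conc}

Channels whose sampling intervals are close to the same asynchronous value can
simulate one another, at arbitrary sampling phases and with a small loss of
rate. It follows that the asynchronous capacity is the limit of the synchronous
capacities at every power, that it depends neither on the phase nor on the
freedom to delay transmission, and that Gaussian codebooks achieve it.

\appendix[Proof of Theorem \ref{thm:main}]

\subsection{Embedding One Noise Covariance Matrix in Another}

\begin{lemma}
\label{lem:embed}
For every $\delta>0$ there are a neighborhood $\mA$ of $\eps$ and a number $N_0$
with the following property. For all $a,b\in\mA$, all phases $\tau,\sigma$, and
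all integers $N\ge N_0$ and $M\ge(1+\delta)N$, there is a real $M\times N$
matrix $\V$ such that
\[
\V^\top\V=\I\qquad\text{and}\qquad
\big\|\V^\top\K^{(M)}_{b,\sigma}\V-\K^{(N)}_{a,\tau}\big\|\le\delta .
\]
\end{lemma}

\begin{IEEEproof}
\emph{Parameters.} Put $\delta'\triangleq\delta/(4m+2)$. By uniform continuity
and periodicity, there is an $\eta>0$ such that
\begin{equation}
\label{eq:uc}
|c(t,\lambda)-c(t',\lambda')|\le\delta'
\quad\text{whenever}\quad|t-t'|_T\le3\eta,\ \ |\lambda-\lambda'|\le\eta .
\end{equation}
Since $s_\eps/T$ is irrational, the nonnegative multiples of $s_\eps$ are dense
modulo $T$. Fix an integer $L>\max\{m,\,mB/\delta',\,3/\delta\}$ so large that
every real number is within $\eta$, modulo $T$, of some $rs_\eps$ with
$r\in\{0,\dots,L-1\}$. Set
\[
k\triangleq L^2,\qquad
\mA\triangleq\big\{a\in[0,1):2k|s_a-s_\eps|<\eta\big\},\qquad
N_0\triangleq\frac{2L+3}{\delta-3/L}.
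\]

\emph{Delays.} Let $a,b\in\mA$. Then $k|s_a-s_b|<\eta$, and every real number is
within $2\eta$, modulo $T$, of some $rs_b$ with $r\in\{0,\dots,L-1\}$. For each
integer $j\ge0$ we can therefore choose an integer $d_j$ such that
\begin{equation}
\label{eq:delay}
(3j+1)L\le d_j<(3j+2)L,\qquad
\big|\sigma+(jk+d_j)s_b-(\tau+jks_a)\big|_T\le2\eta .
\end{equation}

\emph{Windows.} For integers $0\le u<N$ and $j\ge0$, define
\[
g_j(u)\triangleq\Big(\tfrac1L\,\big|[u,u+L)\cap[jk,jk+k)\big|\Big)^{1/2},
\qquad w(u,v)\triangleq\sum_{j\ge0}g_j(u)g_j(v).
\]
The intervals $[jk,jk+k)$ partition $[0,\infty)$, so $w(u,u)=1$, and
$w(u,v)\le1$ by the Cauchy--Schwarz inequality. Also, both $g_j(u)^2$ and
$g_j(v)^2$, and hence $g_j(u)g_j(v)$, are at least
$\frac1L\big|[u,u+L)\cap[v,v+L)\cap[jk,jk+k)\big|$. Summing over $j$ gives
\begin{equation}
\label{eq:w}
1-|u-v|/L\le w(u,v)\le1 .
\end{equation}

\emph{The isometry.} Call the pair $(u,j)$ \emph{active} if $g_j(u)>0$, that is,
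if $jk-L<u<jk+k$. Define
\[
(\V)_{u+d_j,\,u}\triangleq g_j(u)\quad\text{for every active pair }(u,j),
\]
and let all other entries be zero. By \eqref{eq:delay}, an active pair satisfies
\begin{equation}
\label{eq:slots}
j(k+3L)<u+d_j<(j+1)(k+3L)-L .
\end{equation}
It also satisfies $jL^2<N+L$, so that
\[
u+d_j<N+3jL+2L<(1+3/L)N+2L+3\le(1+\delta)N\le M .
\]
Thus all row indices are in range. By \eqref{eq:slots}, rows that belong to
different values of $j$ are more than $L>m$ apart. In particular, different
active pairs occupy different rows. The columns of $\V$ therefore have disjoint
supports and squared norms $w(u,u)=1$, which gives $\V^\top\V=\I$.

\emph{The covariance.} Noise samples more than $m$ apart are uncorrelated, so
terms with two different values of $j$ vanish, and \eqref{eq:K} yields
\begin{equation}
\label{eq:VKV}
\big(\V^\top\K^{(M)}_{b,\sigma}\V\big)_{u,v}
=\sum_{j\ge0}g_j(u)g_j(v)\;c\big(\sigma+(v+d_j)s_b,\,(u-v)s_b\big).
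\end{equation}
If $|u-v|>m$, this entry and $(\K^{(N)}_{a,\tau})_{u,v}$ are both zero. Let
$|u-v|\le m$. In each nonzero term of \eqref{eq:VKV} we have $|v-jk|<k$, so
\eqref{eq:delay} gives
\[
\big|\sigma+(v+d_j)s_b-(\tau+vs_a)\big|_T
\le2\eta+|v-jk|\,|s_b-s_a|\le3\eta .
\]
The lags $(u-v)s_b$ and $(u-v)s_a$ differ by at most $m|s_b-s_a|\le\eta$. By
\eqref{eq:uc}, the value of $c$ in each such term is within $\delta'$ of
$(\K^{(N)}_{a,\tau})_{u,v}$. Using \eqref{eq:w}, we obtain
\[
\Big|\big(\V^\top\K^{(M)}_{b,\sigma}\V-\K^{(N)}_{a,\tau}\big)_{u,v}\Big|
\le w(u,v)\,\delta'+\big(1-w(u,v)\big)B\le\delta'+\frac{mB}{L}\le2\delta' .
\]
The norm of a symmetric matrix is at most its largest absolute row sum, which
here is at most $(2m+1)\cdot2\delta'=\delta$.
\end{IEEEproof}

\subsection{Transferring Codes between the Channels: Parts 1 and 2}

Condition \eqref{eq:sdd} implies \eqref{eq:pos} by Gershgorin's theorem. Indeed,
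column $v$ of $\K^{(N)}_{\eps,0}$ has the diagonal entry $c(vs_\eps,0)$ and at
most $2m$ other nonzero entries, each of the form $c(vs_\eps,\lambda)$ with
$|\lambda|>T/(p+1)$. We therefore assume only \eqref{eq:pos}.

Fix $\rho>1$, and take $\mA$ and $N_0$ from Lemma~\ref{lem:embed} with
$\delta\triangleq(\rho-1)\min\{1,\gamma/\rho\}$. Let $a,b\in\mA$, $N\ge N_0$ and
$M\ge\rho N$, and let $\tau,\sigma$ be arbitrary. Applying the lemma with
$(\eps,0)$ in place of $(b,\sigma)$, and using \eqref{eq:pos}, gives
\begin{equation}
\label{eq:lower}
\K^{(N)}_{a,\tau}\succeq(\gamma-\delta)\I\succeq(\gamma/\rho)\I .
\end{equation}
This bound passes to principal submatrices, so it holds for $N<N_0$ as well.
Applying the lemma with $(b,\sigma)$ itself now gives an isometry $\V$ with
\begin{equation}
\label{eq:order}
\V^\top\K^{(M)}_{b,\sigma}\V\preceq\K^{(N)}_{a,\tau}+\delta\I
\preceq\rho\,\K^{(N)}_{a,\tau}.
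\end{equation}
We use $\V$ to simulate $N$ uses of the channel $(a,\tau)$ by $M$ uses of the
channel $(b,\sigma)$.

\subsubsection{Transmitter}
Given $\mathbf{x}\in\mR^N$, the transmitter sends $\sqrt\rho\,\V\mathbf{x}$. The
energy of this vector is $\rho\|\mathbf{x}\|^2$, which is at most $MP$ if
$\|\mathbf{x}\|^2\le NP$.

\subsubsection{Receiver}
The receiver observes $\mathbf{Y}=\sqrt\rho\,\V\mathbf{x}+\mathbf{W}$, where
$\mathbf{W}$ has covariance $\K^{(M)}_{b,\sigma}$. It draws an independent
zero-mean Gaussian vector $\mathbf{Z}$ with covariance
$\K^{(N)}_{a,\tau}-\rho^{-1}\V^\top\K^{(M)}_{b,\sigma}\V$, which is positive
semidefinite by \eqref{eq:order}. It then forms
\[
\rho^{-1/2}\V^\top\mathbf{Y}+\mathbf{Z}
=\mathbf{x}+\big(\rho^{-1/2}\V^\top\mathbf{W}+\mathbf{Z}\big).
\]
The term in parentheses is zero-mean Gaussian with covariance exactly
$\K^{(N)}_{a,\tau}$.

\smallskip
Hence every length-$N$ code for $(a,\tau)$ yields a length-$M$ code for
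$(b,\sigma)$ with the same number of codewords and the same error probability:
\[
M\,R_M(b,\sigma;\xi)\ge N\,R_N(a,\tau;\xi).
\]
Choose $N=\lfloor M/\rho\rfloor$, and take the infimum over $\sigma$ and the
supremum over $\tau$. Letting $M\to\infty$ and then $\xi\downarrow0$ gives
\begin{equation}
\label{eq:compare}
C^+(a)\le\rho\,C^-(b)\qquad\text{for all }a,b\in\mA .
\end{equation}
Since $\rho>1$ is arbitrary, the choice $a=b=\eps$ proves part 2.

For all large $n$ we have $\eps_n\in\mA$. By \eqref{eq:lower},
Fact~\ref{fact:periodic} then applies and gives
$C(\eps_n,\tau)=C_n(\tau)<\infty$. For these $n$ and every $\tau$,
\begin{equation}
\label{eq:sandwich}
\rho^{-1}C_\eps\stackrel{(a)}{\le}C^-(\eps_n)\le C_n(\tau)\le C^+(\eps_n)
\stackrel{(b)}{\le}\rho\,C_\eps ,
\end{equation}
where both steps use $C_\eps=C^+(\eps)=C^-(\eps)$: step (a) is
\eqref{eq:compare} for the pair $(\eps,\eps_n)$, and step (b) is
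\eqref{eq:compare} for the pair $(\eps_n,\eps)$. Thus $C_\eps$ is finite, and
since $\rho>1$ is arbitrary, part 1 follows.

\subsection{Optimality of Gaussian Inputs: Part 3}

Write $G_N(\tau)\triangleq G(\K^{(N)}_{\eps,\tau})$. Fix a phase $\sigma$, and
let $C_{\rm G}$ be the supremum of the rates achieved by Gaussian codebooks on
the channel $(\eps,\sigma)$. Fix also $\rho>1$, $N\ge N_0$ and $\tau$, and put
$M\triangleq\lceil\rho N\rceil$.

Divide the channel $(\eps,\sigma)$ into frames of $M+m$ samples. Use the first
$M$ samples of each frame to simulate the first $N$ uses of $(\eps,\tau)$ as
above, with a fresh $\mathbf{Z}$. This is possible at whatever phase the frame
starts. Send zeros in the last $m$ samples of each frame, and in any incomplete
final frame.

The samples used in different frames are more than $m$ apart, so the simulated
noise vectors are independent, each with covariance $\K^{(N)}_{\eps,\tau}$. The
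transmitter's map is linear, so it takes Gaussian codebooks to Gaussian
codebooks. It also preserves the power constraint: over $l$ frames it takes
energy at most $lNP$ to energy at most $l\rho NP\le l(M+m)P$. By
Fact~\ref{fact:memoryless},
\begin{equation}
\label{eq:gauss}
C_{\rm G}\ge\frac{N}{\lceil\rho N\rceil+m}\,G_N(\tau)
\qquad\text{for all $N\ge N_0$ and all $\tau$}.
\end{equation}
In the other direction, Fano's inequality and Fact~\ref{fact:memoryless} give
\begin{equation}
\label{eq:fano}
(1-\xi)\,R_N(\eps,\tau;\xi)\le G_N(\tau)+1/N .
\end{equation}
Consequently,
\[
C_\eps\stackrel{(a)}{\le}\liminf_{N\to\infty}\,\inf_\tau G_N(\tau)
\le\limsup_{N\to\infty}\,\sup_\tau G_N(\tau)
\stackrel{(b)}{\le}C_{\rm G}\le C(\eps,\sigma)\le C_\eps ,
\]
where (a) follows from \eqref{eq:fano} and $C_\eps=C^-(\eps)$, and (b) follows
from \eqref{eq:gauss} by letting $N\to\infty$ and then $\rho\downarrow1$.
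Equality therefore holds throughout, which proves part 3.\hfill\IEEEQED

\end{document}
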